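\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[height=9in,width=6in]{geometry}
\usepackage{hyperref}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Bt}{\widetilde{B}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[section]
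\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Burkhardt quartics without rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a twist of the Burkhardt quartic threefold over $\QQ$ that has no rational points. This answers a question of Bruin and Filatov. We determine all local obstructions over $\QQ$: every twist over $\RR$, or over a $p$-adic field with $p$ odd, has Zariski-dense points, while over $\QQ_2$ there are exactly two exceptions. Over any field of characteristic zero, we show that a quadratic form in five variables decides whether a twist has a smooth point of odd degree. Over a number field, such a point always exists.

The proofs use the classical normal forms of the quartic and the arithmetic of quadratic forms. They need no machine computation.
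\end{abstract}
\maketitle

\section{Introduction and results}

The Burkhardt quartic threefold
\[B^{(1)}\colon y_0(y_0^3+y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4=0\]
is birational to the moduli space of principally polarized abelian surfaces with full $3$-level structure. Following Bruin and Filatov \cite{BF}, we call any twist $B$ of $B^{(1)}$ over a field $k$ a \emph{Burkhardt quartic}. All base fields in this paper have characteristic zero. The twists attached to $3$-level structures on abelian surfaces are unirational \cite[Proposition~10.2.3]{BCGP}. Their rationality is studied in \cite{BN,CC}, and the equivariant version of that problem in \cite{CTZ}.

A general twist parametrizes Kummer surfaces with a given Kummer $3$-level structure. Bruin and Filatov attach to it a class $\Ob(B)\in\Br(k)[2]$ of index $1$, $2$ or $4$. They prove that $B(k)$ is Zariski-dense if the index is $1$, and that the desingularization $\Bt$ has no $k$-points if the index is $4$ \cite[Theorem~1.2]{BF}. Index $4$ cannot occur over a local field or a number field, and their example without smooth points is defined over $\RR(s,t)$. They report finding no twist over $\QQ$ without points, and ask whether density can fail when the index is $2$ \cite[Question~1.5]{BF}.

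It can fail over $\QQ$. Let $\omega$ be a primitive cube root of unity and put $\delta=1+2\omega$, so that $\delta^2=-3$. Write $\N$ and $\Tr$ for the norm and trace of $\QQ(\omega)/\QQ$. We take $(x,y,z)\in\QQ(\omega)\oplus\QQ\oplus\QQ(\omega)$ as coordinates on $\PP^4_\QQ$. For $b\in\QQ(\omega)^\times$ we define
\begin{equation}\label{E:Bb}
B_b\colon\ 3\N(bx^2)-3\Tr\bigl(bx^2(2y\bar z+\omega z^2)\bigr)+y^4-2y\Tr(\omega z^3)+3\N(z)^2=0.
\end{equation}
For $b\in\QQ_2(\omega)^\times$ the same equation defines a quartic over $\QQ_2$. The following theorem is proved in Section~\ref{S:proof_global}.

\begin{restatable}{theorem}{thmglobal}\label{T:global}\;
\begin{enumerate}[label=(\alph*)]
\item The threefold $B_{\delta/3}$ is a Burkhardt quartic over $\QQ$ whose obstruction has index $2$. It has no points over $\QQ_2$, and hence none over $\QQ$.
\item There are infinitely many pairwise non-isomorphic Burkhardt quartics $B$ over $\QQ$ such that $B(\QQ)=\emptyset$, $B_\RR\simeq B^{(1)}_\RR$, and the associated representation $\Gal(\overline\QQ/\QQ)\to\PGSp_4(\FF_3)$ is surjective.
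\end{enumerate}
\end{restatable}

Thus there are Kummer $3$-level structures over $\QQ$ that belong to no quartic Kummer surface over $\QQ$. The next theorem, proved in Section~\ref{S:proof_local}, lists every local obstruction that can occur over $\QQ$. It makes no hypothesis on $\Ob(B)$.

\begin{restatable}{theorem}{thmlocal}\label{T:local}\;
\begin{enumerate}[label=(\alph*)]
\item Let $k$ be $\RR$ or a finite extension of $\QQ_p$ with $p$ odd. Then $B(k)$ is Zariski-dense for every Burkhardt quartic $B$ over $k$.
\item Up to isomorphism, there are exactly two Burkhardt quartics $B$ over $\QQ_2$ for which $B(\QQ_2)$ is not Zariski-dense, namely $B_{-\delta}$ and $B_{-\delta(1+4\omega)}$. For both of them $B(\QQ_2)$ is empty.
\end{enumerate}
\end{restatable}

The index $4$ obstruction of \cite{BF} persists under extensions of odd degree. We determine the exact obstruction with this property. Since $B$ has $45$ nodes, one of them is defined over an extension $k'/k$ of odd degree. In Section~\ref{S:odd} we attach to this node an explicit five-dimensional quadratic form $q_B$ over $k'$, and we prove the following.

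\begin{restatable}{theorem}{thmodd}\label{T:odd}
Let $B$ be a Burkhardt quartic over $k$.
\begin{enumerate}[label=(\alph*)]
\item The greatest common divisor of the degrees of the closed points of $\Bt$ is $1$ if $q_B$ is isotropic, and is $2$ otherwise.
\item If $k$ is a number field, then $B$ has a smooth point of odd degree at most $675$, and $\Bt$ has a zero-cycle of degree $1$.
\item Over $k=\CC(r,s,t)$ there is a $B$ such that $\Ob(B)$ has index $2$ and $q_B$ is anisotropic.
\end{enumerate}
\end{restatable}

In particular, the desingularizations of the quartics in Theorem~\ref{T:global} have zero-cycles of degree $1$ but no rational points.

Two problems are not settled here. Over proper extensions of $\QQ_2$ we do not complete the classification; the remaining cases are described in Section~\ref{S:comp}. Over $\QQ$, Theorem~\ref{T:local} decides local solubility but says nothing about the Hasse principle.

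\begin{question}
Let $B$ be a Burkhardt quartic over $\QQ$ with $B(\QQ_2)\neq\emptyset$. Is $B(\QQ)$ Zariski-dense?
\end{question}

\section{Background}

\subsection{Classical models}
The geometry in this subsection can be found in \cite{Baker} and \cite[Chapter~5]{Hunt}. The symmetric model of the Burkhardt quartic is $B'\colon\sigma_1=\sigma_4=0$ in $\PP^5$, where the $\sigma_i$ are the elementary symmetric functions. Its nodes are the permutations of $(1:-1:0:0:0:0)$ and $(1:1:\omega:\omega:\omega^2:\omega^2)$.

Write the six coordinates as $r_j\pm y_j$, where $r_j=(\omega^{-j}x_1+\omega^jx_2)/\delta$ for $j=1,2,3$. Then $\sigma_4$, which is the coefficient of $T^2$ in $\prod_j((T-r_j)^2-y_j^2)$, equals
\begin{equation}\label{E:23}
x_1^2x_2^2+\sum_{j=1}^3(\omega^jx_1^2+\omega^{-j}x_2^2)y_j^2+y_1^2y_2^2+y_1^2y_3^2+y_2^2y_3^2.
\end{equation}
With $w=x_1$, $z_0=x_2$ and $z_j=\omega^{2j}y_j$, this becomes
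\begin{equation}\label{E:node}
w^2q_0+D_0,\qquad q_0=\sum_{i=0}^3z_i^2,\qquad D_0=\sum_{j=1}^3\omega^jP_j,
\end{equation}
where $P_j=z_0^2z_j^2+z_i^2z_l^2$ for $\{i,j,l\}=\{1,2,3\}$. The form
\begin{equation}\label{E:cyclic}
\sum_{i\in\ZZ/5\ZZ}(\omega x_i^2x_{i+1}^2+\omega^2x_i^2x_{i+2}^2)
\end{equation}
is also equivalent to \eqref{E:node}: rescale $x_1,\ldots,x_4$ so that each $x_0^2x_j^2$ has coefficient $1$, and reorder them.

In these three models the five coordinate points are nodes. Each of the other $40$ nodes has exactly four non-zero coordinates, which can be taken in $\mu_6$. The set of coordinate points and its images under automorphisms are the $27$ \emph{pentahedra}. The hyperplane $y_0=0$ of $B^{(1)}$ and its images are the $40$ \emph{Steiner hyperplanes}. Each of them meets the quartic in four of its $40$ \emph{$j$-planes}.

The geometric automorphism group is $G\simeq\PSp_4(\FF_3)\simeq\PSU_4(\FF_2)$, of order $2^6\cdot3^4\cdot5$. We use the following facts; see also \cite[p.~26]{Atlas}.
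\begin{itemize}
\item The maximal parabolic subgroups of $\PSU_4(\FF_2)$ are the stabilizers of the nodes and of the pentahedra. The stabilizer of a pentahedron acts on its five nodes through $A_5$.
\item The maximal parabolic subgroups of $\PSp_4(\FF_3)$ are the stabilizers of the $j$-planes and of the Steiner hyperplanes. The stabilizer of $y_0=0$ acts on $B^{(1)}$ by monomial matrices.
\item The group $\Aut(G)\simeq\PGSp_4(\FF_3)\simeq W(E_6)$ contains $G$ with index $2$ and preserves each of these four conjugacy classes of subgroups. It has two classes of involutions outside $G$, and its Sylow $5$-normalizers have order $40$.
\end{itemize}

\subsection{Galois actions}
Let $B$ be a Burkhardt quartic over $k$. By \cite[Theorem~1.1]{BF}, it is a quartic in $\PP^4_k$, and it is dominated by a Brauer--Severi threefold whose class $\Ob(B)$ has period dividing $2$ and index dividing $4$. So $B$ is unirational if $\Ob(B)$ is trivial. The class $\Ob(B)\in\HH^2(k,\mu_2)$ is the coboundary of the class of $B$ for a form of the central extension $\Sp_4(\FF_3)\to G$, and this form is constant over $k(\omega)$ \cite[Section~3]{BF}.

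The Galois action on $G=\Aut(B_{\kbar})$ gives the \emph{associated representation}
\[\rho\colon\Gal(\kbar/k)\to\Aut(G).\]
We write $H$ for its image. We have $\rho(\sigma)\in G$ if and only if $\sigma$ fixes $\omega$. Two twists are isomorphic if their representations are conjugate under $G$.

\begin{lemma}\label{L:parabolic}
Suppose that $H$ normalizes a non-trivial $\ell$-subgroup of $G$. If $\ell=2$, then $B$ has a node or a pentahedron defined over $k$. If $\ell=3$, then it has a $j$-plane or a Steiner hyperplane defined over $k$.
\end{lemma}
\begin{proof}
By the Borel--Tits theorem \cite{BT}, the group $H$ normalizes a proper parabolic subgroup of $G$, viewed as a group of Lie type in characteristic $\ell$. Since $H$ preserves the types of parabolic subgroups, it normalizes a maximal one. The corresponding object on $B$ is determined by its stabilizer, so it is Galois-stable.
\end{proof}

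\subsection{Twists with a rational node or pentahedron}\label{S:forms}
Suppose that $B$ has a $k$-rational node. Its equation then has the shape $w^2q(z)+wC(z)+D(z)$ with $z\in k^4$. By \eqref{E:node}, the cubic $C$ is divisible by $q$. Completing the square gives
\begin{equation}\label{E:nodek}
B\colon w^2q(z)+D(z)=0,
\end{equation}
where the pair $(q,D)$ is linearly equivalent over $\kbar$ to $(q_0,\lambda D_0)$ for some $\lambda\neq0$.

Suppose instead that $B$ has a pentahedron defined over $k$. Its nodes form the spectrum of a quintic \'etale algebra $E$, and we can identify $\PP^4$ with $\PP(E)$ so that
\[B\colon Q(x^2)=0,\qquad Q(u)=\sum_{i<j}c_{ij}u_iu_j.\]
Here $Q$ is a quadratic form on $E$ over $k$, the $u_i$ are the five images of $u\in E$ in $\kbar$, and all $c_{ij}$ are non-zero.

Consider the array $(c_{ij})$ up to the rescalings $c_{ij}\mapsto\lambda a_ia_jc_{ij}$. It is a permutation of the array in \eqref{E:node}, and even permutations preserve its class. The invariant $c_{12}c_{34}/(c_{13}c_{24})$ is $\omega$ or $\omega^2$, and the transposition $(23)$ inverts it. So there are exactly two classes, which we call \emph{orientations}, and odd permutations interchange them. This has two consequences.
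\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The discriminant of $E$ is $-3$ modulo squares. Indeed, a Galois element permutes the $u_i$ evenly if and only if it fixes $\omega$.
\item\label{P2} If $Q$ and $Q'$ are such forms on $E$ with the same orientation, then $Q'(u)=\lambda Q(au)$ for some $\lambda\in k^\times$ and $a\in E^\times$. Indeed, the pairs $(\lambda,a)$ with this property form a $\mathbb{G}_m$-torsor, which is trivial by Hilbert 90.
\end{enumerate}

\section{Twists over $\QQ$ without rational points}

\subsection{The family $B_b$}\label{S:family}
We abbreviate
\[Y=bx^2,\qquad \mu=2yz+\omega^2\bar z^2,\qquad \nu=y^2+2\N(z).\]
Then $\nu^2-\N(\mu)=y^4-2y\Tr(\omega z^3)+3\N(z)^2$, so the left hand side of \eqref{E:Bb} is
\begin{equation}\label{E:circle}
f=3\N(Y)-3\Tr(Y\bar\mu)+\nu^2-\N(\mu)=3\N(Y-\mu)-\bigl(4\N(\mu)-\nu^2\bigr).
\end{equation}
Let $\zeta^3=\omega$. Over an algebraic closure we make the invertible linear substitution
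\begin{equation}\label{E:subst}
x_1=\sqrt{-3\zeta b}\;x,\qquad x_2=\sqrt{-3\zeta^{-1}\bar b}\;\bar x,\qquad y_j=y+\omega^j\zeta z+\omega^{-j}\zeta^{-1}\bar z.
\end{equation}
Then $y_j^2=\nu+\omega^j\zeta\mu+\omega^{-j}\zeta^{-1}\bar\mu$. It follows that
\[\sum_j\omega^jy_j^2=3\zeta^{-1}\bar\mu,\qquad \sum_j\omega^{-j}y_j^2=3\zeta\mu,\qquad\sum_{i<j}y_i^2y_j^2=3(\nu^2-\N(\mu)).\]
So \eqref{E:23} equals $3f$, and $B_b$ is a Burkhardt quartic.

\begin{prop}\label{P:empty}
If $b\in\ZZ_2[\omega]$ and $b\equiv-\delta\pmod 4$, then $B_b(\QQ_2)=\emptyset$.
\end{prop}
\begin{proof}
Suppose that $f=0$, where $x,z\in\ZZ_2[\omega]$ and $y\in\ZZ_2$ are not all divisible by $2$. Congruences are modulo $4$ unless stated otherwise. The square of a unit of $\ZZ_2[\omega]$ is congruent to an element of $\mu_3$. Hence $Y\equiv0$ if $2\mid x$. Otherwise $Y\equiv-\delta\epsilon$ with $\epsilon\in\mu_3$, and $3\N(Y)\equiv1$.

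If $2\mid z$, then $\mu\equiv0$ and $f\equiv 3\N(Y)+y^4$, which is congruent to $1$ or $2$. So $z$ is a unit. Then $\Tr(\omega z^3)$ is odd and
\[f\equiv3\N(Y)+\Tr(Y\bar\mu)+y^4+2y+3.\]
If $2\mid x$, this is congruent to $2$ or $3$. So $x$ is a unit as well.

Suppose that $y$ is odd. Write $z^2\equiv\epsilon'$ with $\epsilon'\in\mu_3$. Since $\bar z\equiv z^2\pmod2$, we have $\bar\mu\equiv\epsilon'(2+\omega)=-\epsilon'\omega\delta$. Thus $Y\bar\mu\equiv\epsilon\epsilon'\omega$, whose trace is $2$ or $-1$. Then $f\equiv3+\Tr(Y\bar\mu)$ is congruent to $1$ or $2$.

Therefore $y$ is even. Now \eqref{E:circle} gives
\[3\N(Y-\mu)=4\N(\mu)-\nu^2=12y^2\N(z)+8y\Tr(\omega z^3)-y^4\equiv0\pmod{16}.\]
Hence $-\delta\epsilon\equiv Y\equiv\mu\equiv\omega^2\bar z^2$. This is impossible, because $-\delta$ is not congruent to an element of $\mu_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:global}}\label{S:proof_global}

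\thmglobal*

\begin{proof}
\textbf{Part (a).} We have $\delta/3\equiv-\delta\pmod4$, so Proposition~\ref{P:empty} applies. The quartic is not unirational, so its obstruction has period exactly $2$. Over $\QQ$ the index equals the period.

\textbf{Part (b).} We use the standard approximation argument for versal torsors. Let $\Gamma$ be the automorphism group scheme of $B^{(1)}$ over $\QQ$, and let $V$ be its five-dimensional representation. Geometrically, $\Gamma\times\mu_2$ acts on $V$ as the complex reflection group $G_{33}$ of \cite{ST}. Its ring of invariants is therefore a polynomial ring, and $V/(\Gamma\times\mu_2)\simeq\AA^5_\QQ$. Let $U\subset\AA^5$ be the image of the locus where the action is free. Dividing that locus by $\mu_2$ gives a geometrically irreducible $\Gamma$-torsor over $U$. By Hilbert 90, every $\Gamma$-torsor over an extension $K$ of $\QQ$ is the fibre over a point of $U(K)$. If $K$ is local, the class of the fibre is locally constant on $U(K)$.

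So the points that give $B_{\delta/3}$ over $\QQ_2$ and $B^{(1)}$ over $\RR$ form a non-empty open subset of $U(\QQ_2)\times U(\RR)$. Fix a number field $K$ containing $\omega$. Hilbert's irreducibility theorem holds with weak approximation \cite[Chapter~3]{Serre}. Hence this open set contains a rational point whose fibre is irreducible over $K$. The corresponding twist has no $\QQ_2$-points and satisfies $\rho(\Gal(\overline\QQ/K))=G$. As $\omega\notin\QQ$, the representation $\rho$ is surjective. Taking $K$ to split any finitely many given twists, we obtain a twist that is isomorphic to none of them.
\end{proof}

\section{Twists over local fields}

Except in the real case of Section~\ref{S:proof_local}, the field $k$ is now a finite extension of $\QQ_p$, with valuation $v$ and uniformizer $\pi$. By the implicit function theorem, $B(k)$ is Zariski-dense as soon as $\Bt(k)\neq\emptyset$. We then call $B$ \emph{soluble}.

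\subsection{Twists with a rational node}

\begin{prop}\label{P:node}
For every $p$, a Burkhardt quartic with a $k$-rational node is soluble.
\end{prop}
\begin{proof}
We use the model \eqref{E:nodek}. If $q$ is isotropic, then the exceptional divisor over the node has a $k$-point. Otherwise $q$ is isometric to the reduced norm of the quaternion division algebra $\DD$ over $k$. Let $K/k$ be the unramified quadratic extension, with norm $\N$ and trace $\Tr$, and let $\varpi^2=\pi$. Then
\[\DD=\left\{\begin{pmatrix}t&\varpi s\\ \varpi\bar s&\bar t\end{pmatrix}:s,t\in K\right\}.\]
Let $W$ be the five-dimensional $k$-space of binary quartics
\[\phi=(a,b,c)=cX^4+2\varpi bX^3Y+6aX^2Y^2+2\varpi\bar bXY^3+\bar cY^4,\qquad a\in k,\quad b,c\in K.\]
The group $\DD^\times$ acts on $W$ by $(g\phi)(X,Y)=\Nrd(g)^{-2}\phi((X,Y)g)$. This action is absolutely irreducible. It preserves the classical quadratic invariant $I$ and its polar form:
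\[I(\phi)=3a^2-\pi\N(b)+\N(c),\qquad\langle\phi_1,\phi_2\rangle=6a_1a_2-\pi\Tr(\bar b_1b_2)+\Tr(\bar c_1c_2).\]

\emph{Step 1: there are non-zero isotropic $\phi_1,\phi_2\in W$ with $D(g)=\Nrd(g)^2\langle\phi_1,g\phi_2\rangle$.}
Over $\kbar$ we can identify $W$ with the traceless self-adjoint operators $T$ on the pure quaternions, and $I$ with a multiple of $\operatorname{tr}(T^2)$. For a Hamilton quaternion $g$ with coordinates $z_0,\ldots,z_3$, let $R$ be the matrix of $\xi\mapsto g\xi\bar g$ on pure quaternions. For $\{i,j,l\}=\{1,2,3\}$ we have $R_{ii}^2=q_0^2-4P_j-4P_l$ and $R_{ij}^2+R_{ji}^2=8P_l$. So the isotropic vector $T=\operatorname{diag}(\omega^2,\omega,1)$ satisfies
\[\operatorname{tr}(TRTR^t)=\sum_{i,j}\omega^{-i-j}R_{ij}^2=12D_0.\]
Every similitude of the reduced norm has the form $g\mapsto\alpha g\beta$ or $g\mapsto\alpha\bar g\beta$, so the claim holds over $\kbar$. The matrix coefficient map on $W\otimes W$ is injective and defined over $k$. Hence the tensor $\phi_1\otimes\phi_2$ is $k$-rational, and its factors can be chosen over $k$.

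\emph{Step 2: normalization.}
Put $F(g)=\Nrd(g)\langle\phi_1,g\phi_2\rangle$. If $-F(g)$ is a non-zero square $w^2$, then $(g:w)$ is a smooth point of $B$. We show that $F$ takes every class in $k^\times/k^{\times2}$. This assertion is unchanged when we rescale the $\phi_i$ or move them by elements of $\DD^\times$.

Choose $a_0\in k$ such that $\gamma=3a_0^2$ has valuation $0$ or $1$. The form $\N(c)-\pi\N(b)$ is anisotropic, so a non-zero isotropic vector can be scaled to have $a=a_0$. We call it \emph{normalized}. It satisfies $\N(c)-\pi\N(b)=-\gamma$, so $b$ and $c$ are integral. If $v(\gamma)=0$, then $c$ is a unit. If $v(\gamma)=1$, then $p=3$, $b$ is a unit and $\pi\mid c$. We take $\phi_1$ and $\phi_2$ to be normalized.

We use three kinds of elements of $\DD^\times$. A diagonal element $t\in K^\times$ sends $(a,b,c)$ to $(a,\eta b,\eta^2c)$, where $\eta=t/\bar t$. The element $\Pi$ with $(t,s)=(0,1)$ sends it to $(a,\bar b,\bar c)$. Finally, let $n_s$ be the element with $t=1$ and $s$ integral. It multiplies the coordinate $a$ of a normalized vector by a unit congruent to $1$ modulo $\pi$. Up to a factor of the same kind, it acts on the other coordinates by
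\begin{equation}\label{E:ns}
b\mapsto b+2c\bar s+6as\pmod\pi,\qquad c\mapsto c+2\pi bs+6\pi as^2\pmod{\pi^2}.
\end{equation}

We have $F(g\Pi)=-\pi\Nrd(g)\langle\phi_1,g\Pi\phi_2\rangle$, and $\Pi\phi_2$ is normalized. So it suffices to show, for every normalized pair, that $F$ takes all square classes of even valuation.

\emph{Step 3: $p=2$.}
In the residue field of $K$, the elements of norm $1$ form a group of odd order at least $3$, and only the identity has trace $0$. The residue of $\bar c_1c_2/\gamma$ lies in this group. So there is a unit $t_0$ such that
\[\langle\phi_1,t\phi_2\rangle=2\gamma-\pi\Tr(\bar b_1b_2\eta)+\Tr(\bar c_1c_2\eta^2)\]
is a unit for $t=t_0$. Let $U^r$ denote the units congruent to $1$ modulo $\pi^r$, for $r\geq1$. Multiplying $t$ by an element of $U_K^r$ multiplies $\eta$ by an element of $U^r_K$ and $\eta^2$ by an element of $U_K^{r+1}$. So it does not change the pairing modulo $\pi^{r+1}$. On the other hand, the norm maps $U_K^r$ onto $U_k^r$. Successive approximation gives $F(t_0U_K^1)=F(t_0)U_k^1$, and this set meets every square class of even valuation.

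\emph{Step 4: $p$ odd and $v(\gamma)=0$.}
The $k$-linear map $s\mapsto2c\bar s+6a_0s$ has determinant $36a_0^2-4\N(c)\equiv16\gamma\pmod\pi$. By \eqref{E:ns} and Hensel's lemma, we may move each $\phi_i$ by some $n_s$ and assume that $b_1=b_2=0$. This only translates $F$ and multiplies it by a square. Now $\bar c_1c_2/\gamma$ has norm $1$, so it equals $h/\bar h$ for a unit $h$. Hence
\[F(t)=\N(t)\,\gamma\bigl(2+\Tr(\eta^2h/\bar h)\bigr)=\N(t)\,\gamma\,\frac{\Tr(ht^2)^2}{\N(ht^2)}.\]
For the dense set of units $t$ with $\Tr(ht^2)\neq0$, this has the class of $\gamma\N(h)\N(t)$. Both unit classes occur.

\emph{Step 5: $v(\gamma)=1$.}
Here $\N(b_1)\equiv\N(b_2)\pmod\pi$. After moving $\phi_2$ by a unit $t$, we may assume that $b_1\equiv b_2\pmod\pi$. For normalized vectors we have
\[\langle\phi_1,\phi_2\rangle=-I(\phi_1-\phi_2)=\pi\N(b_1-b_2)-\N(c_1-c_2).\]
Apply $n_s$ to $\phi_2$ and normalize again. Since $\pi\mid6a_0$ and $\pi\mid c_2$, formula \eqref{E:ns} shows that $b_2$ is unchanged modulo $\pi$, while $(c_1-c_2)/\pi$ runs through all residues. So $\langle\phi_1,n_s\phi_2\rangle/\pi^2$ takes both unit classes, and $\Nrd(n_s)$ is a square.
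\end{proof}

\subsection{Three further cases}

\begin{lemma}\label{L:pent}
If $p$ is odd and $B$ has a pentahedron defined over $k$, then $B$ is soluble.
\end{lemma}
\begin{proof}
We use the model $Q(x^2)=0$ of Section~\ref{S:forms}. The algebra $E$ has a field factor $F$ of odd degree. If that degree is $1$, then Proposition~\ref{P:node} applies. Otherwise $Q|_F$ has a zero $u\neq0$. In degree $5$ this holds for every quadratic form. In degree $3$ it holds because $Q|_F(u)=\N_{F/k}(u)\Tr_{F/k}(c/u)$ for some $c\in F^\times$.

The map $k^\times/k^{\times2}\to F^\times/F^{\times2}$ is an injection between groups of order $4$. So $u=\lambda x^2$ with $\lambda\in k^\times$ and $x\in F^\times$. The point $x$ lies on $B$. It has three or five non-zero coordinates, so it is smooth.
\end{proof}

\begin{lemma}\label{L:steiner}
If $p=3$ and $B$ has a $j$-plane or a Steiner hyperplane defined over $k$, then $B$ is soluble.
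\end{lemma}
\begin{proof}
A line or plane on $B$ that is defined over $k$ contains smooth $k$-points of $B$. This settles the first case. In the second case $B$ is a monomial twist of $B^{(1)}$, so it has an equation
\[y_0^4+y_0\Tr_{E/k}(ay^3)+3c\N_{E/k}(y)=0,\qquad \N_{E/k}(a)=c^3\neq0,\]
for a quartic \'etale algebra $E$. If $E$ is not a field, set $y_0$ and the component of $y$ in a factor of degree at most $2$ equal to zero. This gives a line or a plane on $B$.

If $E$ is a field, then the valuation of $a$ in $E$ is divisible by $3$. After rescaling $y$, both $a$ and $c$ are units. The extension $E/k$ is tame and cubing is bijective on its residue field, so $\Tr_{E/k}(ay^3)$ is a unit for some unit $y$. For this $y$, the equation has the simple root $y_0=0$ modulo $\pi$. It lifts to a smooth point.
\end{proof}

\begin{lemma}\label{L:five}
Suppose that $H$ has a normal subgroup of order $5$. If $p=3$, or if $p=5$ and this subgroup is the image of wild inertia, then $B$ is soluble.
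\end{lemma}
\begin{proof}
The representation associated to $B'$ over $\QQ$ has image $\langle\iota\rangle$, where $\iota$ is an involution outside $G$ that centralizes the group $S_6$ of coordinate permutations. Let $F_{20}\subset S_5\subset S_6$ be the normalizer of a subgroup of order $5$. Then $F_{20}\times\langle\iota\rangle$ is a Sylow $5$-normalizer in $\Aut(G)$, so we may assume that it contains $H$. Thus $B$ is the twist of $B'$ by a homomorphism to $F_{20}$. It is given by $\sigma_1=\sigma_4=0$ in $\PP(F\times k)$, for a field $F$ of degree $5$.

Let $\alpha$ generate $F$, and let $e_i$ be the elementary symmetric functions of its conjugates. The point $(\alpha,-e_1)$ lies on $B$ if $e_4=e_1e_3$. It is then smooth, because it has five distinct coordinates.

If $F/k$ is ramified, then it is generated by a root $\alpha$ of a polynomial $T^5+aT^m+b$ with $1\leq m\leq4$. In the tame case one takes $a=0$, and in the wild case this is Amano's theorem \cite{Amano}. For $\alpha$ or $\alpha^{-1}$ we then have $e_4=e_1e_3=0$.

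If $F/k$ is unramified, then $p=3$. Let $\FF_q$ be the residue field of $k$. By Weil's bound for Kloosterman sums, the number of $\alpha\in\FF_{q^5}^\times$ such that $\alpha$ and $\alpha^{-1}$ both have trace $0$ to $\FF_q$ is at least
\[q^{-2}\bigl(q^5-1-2(q-1)-2(q-1)^2q^{5/2}\bigr)>0.\]
Such an $\alpha$ does not lie in $\FF_q$. We lift its minimal polynomial to one with $e_1=e_4=0$.
\end{proof}

\subsection{Pentahedra over $\QQ_2$}

\begin{prop}\label{P:quintic}
Suppose that $B$ has a pentahedron defined over $\QQ_2$ whose algebra $E$ is a field. Then $B$ is soluble.
\end{prop}
\begin{proof}
By \ref{P1} the field $E$ is ramified, so $E=\QQ_2(\varpi)$ with $\varpi^5=2$. Write $u=\sum_{m=0}^4t_m\varpi^m$, and let $u_i$ be its image under $\varpi\mapsto\zeta_5^i\varpi$. Substituting $u_i$ for $x_i^2$ in \eqref{E:cyclic} gives $-5Q(u)$, where
\[Q(u)=t_0^2-2\alpha t_1t_4-2\beta t_2t_3,\qquad \alpha=\omega(\zeta_5+\zeta_5^4)+\omega^2(\zeta_5^2+\zeta_5^3),\qquad\beta=1-\alpha.\]
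We have $\alpha\beta=4$. So $\alpha,\beta\in\ZZ_2$, and $(\alpha,\beta)$ is congruent to $(1,0)$ or $(0,1)$ modulo $4$. Exchanging $\omega$ and $\omega^2$ exchanges $\alpha$ and $\beta$, so these two cases are the two orientations. By \ref{P2}, the quartic is $Q(ax^2)=0$ for some $a\in E^\times$. Points with $x\in E^\times$ are smooth. It therefore suffices to show that the zeros of $Q$ meet every class in $\mathcal{A}=E^\times/\QQ_2^\times E^{\times2}$.

The group $\mathcal{A}$ has order $16$, and $\varpi$ is trivial in it. We filter it by the images of the groups $U^j=1+\varpi^j\ZZ_2[\varpi]$. The quotient $U^j/U^{j+1}$ has order $2$. It is generated by a square for $j=2,4,6,8$ and by a rational number for $j=5,10$, and $U^{11}$ consists of squares. So the filtration jumps exactly at the \emph{levels} $1,3,7,9$.

Let $u=\varpi^m\epsilon$, where $\epsilon=1+\sum_{j=1}^4s_j\varpi^j$ with $s_j\in\ZZ_2$. The class of $u$ depends only on $s=(s_1,\ldots,s_4)$ modulo $4$, and it has level $1$ if and only if $s_1$ is odd. The following changes multiply it by a class of exactly the level shown.
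\[\begin{array}{c|l}
\text{level}&\text{change}\\\hline
3&s_3\mapsto s_3+1\\
7&s_2\mapsto s_2+2;\quad\text{or } s_1\mapsto s_1+2\text{ if $s_1$ is odd}\\
9&s_4\mapsto s_4+2;\quad\text{or } s_3\mapsto s_3+2\text{ if $s_1$ is even}
\end{array}\]
The three unconditional entries are immediate. For the other two, compare $1+\varpi^6/\epsilon$ with $(1+\varpi^3)^2=1+\varpi^6+\varpi^8$, and $1+\varpi^8/\epsilon$ with $(1+\varpi^4)^2=1+\varpi^8+\varpi^9$. Also, $1+\varpi^4=(1+\varpi^2)^2-\varpi^7$ has level $7$.

For $m=1,3,4$ the equation $Q(u)=0$ reads, respectively,
\[2s_4^2=\alpha s_3+\beta s_1s_2,\qquad s_2^2=\alpha s_1s_3+\beta s_4,\qquad s_1^2=\alpha s_2+2\beta s_3s_4.\]
In each row of the next table, the equation is linear with unit coefficient in the indicated variable. Solving for that variable gives zeros of $Q$ with the indicated residues. An asterisk denotes an arbitrary residue, and the last column follows from the changes listed above.
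\[\begin{array}{c|c|c|l|l}
(\alpha,\beta)&m&\text{solve for}&s\bmod4&\text{classes obtained}\\\hline
(1,0)&4&s_2&(\text{odd},1,*,*)&\text{the $8$ of level $1$}\\
(1,0)&3&s_1&(0,\text{even},1,*)&\text{the $4$ of level $3$}\\
(1,0)&4&s_2&(0,0,0,*)&\text{the other $4$}\\\hline
(0,1)&1&s_2&(\text{odd},0,*,\text{even})&\text{the $8$ of level $1$}\\
(0,1)&3&s_4&(0,\text{even},*,0)&\text{the other $8$}
\end{array}\]
So all $16$ classes occur for both orientations.
\end{proof}

\begin{prop}\label{P:twothree}
Suppose that $B$ has a pentahedron defined over $\QQ_2$ with algebra $E=K\times F$, where $K$ and $F$ are fields of degrees $2$ and $3$. Then $B$ is soluble, or it is isomorphic to $B_{-\delta}$ or $B_{-\delta(1+4\omega)}$.
\end{prop}
\begin{proof}
The only ramified cubic extension of $\QQ_2$ is $\QQ_2(\sqrt[3]{2})$, which has discriminant $-3$ modulo squares. Since $K$ is a field, \ref{P1} shows that $F$ is unramified and $K=\QQ_2(\omega)$. Thus $F$ consists of the elements $y+\zeta z+\zeta^{-1}\bar z$ of $\QQ_2(\zeta)$. By Section~\ref{S:family}, there is a form $Q$ on $K\times F$ such that $B_b$ is given by $Q(bx^2,\xi^2)=0$ with $\xi\in F$, and $Q|_F=\sigma_2$. The non-trivial automorphism of $K$ reverses the orientation. So by \ref{P2} we may assume that $B$ is given by $Q(bx^2,a\xi^2)=0$, with $b\in K^\times$ and $a\in F^\times$.

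The group $F^\times/\QQ_2^\times F^{\times2}$ has order $4$. A Galois-invariant class equals its own norm and so is trivial. Hence $\Gal(F/\QQ_2)$ permutes the three non-trivial classes transitively. The form $\sigma_2$ vanishes at the inverse of any non-zero element of trace $0$. The class of such a zero is non-trivial, since $B_{-\delta}$ has no point with $x=0$. So $\sigma_2$ has a zero in each non-trivial class. If the class of $a$ is non-trivial, we get a point of $B$ with exactly three non-zero coordinates, which is smooth.

We are left with $B=B_b$, which depends only on the class of $b$ in $K^\times/K^{\times2}$. This group has the basis $2,-1,\delta,\Delta$, where $\Delta=1+4\omega$. A unit $1+4\kappa$ is a square if the residue of $\kappa$ lies in $\FF_2$, and has the class of $\Delta$ otherwise. For $(y,z)=(1,1)$ and $(y,z)=(-1,1)$, equation \eqref{E:circle} becomes
\[C_+\colon\N(Y-1+\omega)=1\qquad\text{and}\qquad C_-\colon\N(Y+3+\omega)=19/3.\]
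A solution $Y\in bK^{\times2}$ gives a point of $B_b$ with five non-zero coordinates, which is smooth. Put $r=Y-\mu$ and consider the following values.
\[\begin{array}{c|ccccccc}
\text{curve}&C_+&C_+&C_+&C_+&C_+&C_+&C_-\\\hline
Y&1&-\omega&2-\omega&2&-2\omega&-2\delta&2\delta\\
r&\omega&-1&1&-\omega^2&\omega^2&3\omega^2&-5\omega^2\\
\text{class of $Y$ modulo }\Delta&1&-1&\delta&2&-2&-2\delta&2\delta
\end{array}\]
The first five are exact solutions; for the class of the third, note that $2-\omega\equiv\omega\delta\pmod4$. The last two are solutions modulo $8$. As $r$ is a unit, they lift to exact solutions without changing $Y$ modulo $8$, and so without changing its class modulo $\Delta$.

Now let $j=v(Y)+2$, and multiply $r$ by $(1+2^j\omega)/(1+2^j\omega^2)$. This element has norm $1$ and is congruent to $1+2^j$ modulo $2^{j+1}$. We obtain another solution, in which $Y$ is multiplied by $1+4\kappa$ with $\kappa\equiv2^{v(Y)}r/Y\pmod2$. In each column the residue of $\kappa$ lies outside $\FF_2$, so the class of $Y$ is multiplied by $\Delta$. Hence $B_b$ is soluble for $14$ classes of $b$. The two remaining classes are $-\delta$ and $-\delta\Delta$.
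\end{proof}

\subsection{Proof of Theorem~\ref{T:local}}\label{S:proof_local}

\thmlocal*

\begin{proof}
Over $\RR$ there are two twists, one for each class of involutions outside $G$. They are $B^{(1)}$ and $B'$, because these have different obstructions over $\RR$. Both have dense points already over $\QQ$ \cite[Propositions~1.3 and~1.4]{BF}.

Let $k$ be $p$-adic, and let $L/k$ be the extension cut out by $\rho$. Let $P\subset I\subset H$ be the wild inertia and inertia groups. The class $\Ob(B)$ is inflated from $\HH^2(H,\mu_2)$. Suppose that $I$ has odd order. Then $L$ is unramified over the fixed field of a Sylow $2$-subgroup of $H$. Since $\HH^2(\widehat\ZZ,\mu_2)=0$, the class $\Ob(B)$ vanishes over that field. Its degree is odd, so $\Ob(B)$ is trivial and $B$ is soluble. We may therefore assume that $I$ has even order. Note that $I\subset G$ if $p\neq3$.

\textbf{Part (a).} If $H$ normalizes a non-trivial $2$-subgroup of $G$, then $B$ is soluble by Lemma~\ref{L:parabolic}, Proposition~\ref{P:node} and Lemma~\ref{L:pent}. This covers the case where $p\geq5$ and $P=1$, since $I$ is then cyclic. If $p\geq5$ and $P\neq1$, then $p=5$, the group $P$ has order $5$, and Lemma~\ref{L:five} applies.

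Let $p=3$. If $H\cap G=1$, then $H$ has order $2$ and fixes one of the $45$ nodes. Otherwise the solvable group $H\cap G$ has a non-trivial characteristic $\ell$-subgroup for some $\ell\in\{2,3,5\}$. We have dealt with $\ell=2$. For $\ell=3$ we use Lemmas~\ref{L:parabolic} and~\ref{L:steiner}, and for $\ell=5$ we use Lemma~\ref{L:five}.

\textbf{Part (b).} Here $P$ is a non-trivial $2$-subgroup of $G$, so $B$ has a rational node or pentahedron. A pentahedron without a rational node has Galois orbits of size $5$, or of sizes $2$ and $3$. By Propositions~\ref{P:node}, \ref{P:quintic} and~\ref{P:twothree}, the quartic is soluble unless it is $B_{-\delta}$ or $B_{-\delta\Delta}$. These two have no points by Proposition~\ref{P:empty}.

It remains to distinguish them. The field of definition of the nodes of $B_b$ contains $\QQ_2(\zeta)$, the splitting field of the pentahedron. By \eqref{E:subst} it equals $\QQ_2(\zeta,\sqrt b,\sqrt{\bar b})$. In the two cases, $b$ and $\bar b$ generate the subgroups $\langle-1,\delta\rangle$ and $\langle-1,\delta\Delta\rangle$ of $\QQ_2(\omega)^\times/\QQ_2(\omega)^{\times2}$. These are distinct, and they stay distinct over the cubic extension $\QQ_2(\zeta)$. So the two quartics are not isomorphic.
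\end{proof}

\section{Points of odd degree}\label{S:odd}

\subsection{A map of degree $15$ to a quadric}
Let $k$ be any field of characteristic zero, and suppose that $B$ has a rational node. We use the model \eqref{E:nodek}. We write $\nabla$ for the gradient with respect to the polar form of $q$. For $q=q_0$ this is half the usual gradient.

\begin{prop}\label{P:fifteen}
The quotient $D^*=q(\nabla D)/q$ is a quartic form, and $q(\nabla D^*)=d\,qD$ for some $d\in k^\times$. Put $q_B=q\perp\langle d\rangle$. Then
\[\psi\colon(z:w)\mapsto(\nabla D^*(z):q(z)w)\]
is a dominant rational map of degree $15$ from $B$ to the quadric $q_B=0$.
\end{prop}
\begin{proof}
We can check the assertions over $\kbar$, with $(q,D)=(q_0,D_0)$. Write $u_i=z_i^2$ and $D_0=\sum_{i<j}c_{ij}u_iu_j$. For distinct $i,j,l$, the coefficients $c_{ij},c_{il},c_{jl}$ are $1,\omega,\omega^2$ in some order. It follows that
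\[q_0(\nabla D_0)=\sum_iu_i\Bigl(\sum_{j\neq i}c_{ij}u_j\Bigr)^2=\sum_{i\neq j}c_{ij}^2u_iu_j^2=q_0\overline{D}_0,\]
where $\overline D_0$ is obtained from $D_0$ by exchanging $\omega$ and $\omega^2$. In the same way $q_0(\nabla\overline D_0)=q_0D_0$. This proves the first assertion. The identity $q(\nabla D^*)+d(qw)^2=dq\,(D+qw^2)$ shows that $\psi$ maps $B$ to the quadric.

Both varieties are generically double covers of $\PP^3$, and $\psi$ commutes with the covering involutions. So $\psi$ has the same degree as the polar map $\nabla\overline D_0\colon\PP^3\dashrightarrow\PP^3$. The surface $\overline D_0=0$ is a classical desmic quartic. Its singular points are the four coordinate points and the eight points $(1:\pm1:\pm1:\pm1)$, and they are ordinary nodes. This follows because the matrix $(c_{ij})$, with zero diagonal, has kernel spanned by $(1,1,1,1)$, and its principal minors of sizes $2$ and $3$ are non-zero. So the polar map is given by cubics whose base scheme consists of $12$ reduced points. Its degree is $3^3-12=15$.
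\end{proof}

For general $B$ we choose a node whose field of definition $k'$ has odd degree over $k$, and we write $q_B$ for the form attached to $B_{k'}$.

\subsection{Proof of Theorem~\ref{T:odd}}

\thmodd*

\begin{proof}
\textbf{Part (a).} Let $n$ be the greatest common divisor in question. The quartic becomes unirational over an extension of degree dividing $4$, so $n\mid4$. The exceptional quadric over the node has a point of degree at most $2$ over $k'$, so $n\mid2[k':k]$. Hence $n\mid2$.

If $n=1$, then $\Bt_{k'}$ has a point of odd degree. By the Lang--Nishimura lemma applied to $\psi$, so does the quadric $q_B=0$. By Springer's theorem, $q_B$ is isotropic. Conversely, if $q_B$ is isotropic, then the quadric has dense $k'$-points. The fibre of $\psi$ over a general one is a scheme of degree $15$ in the smooth locus of $B_{k'}$. It contains a point of odd degree, so $n=1$.

\textbf{Part (b).} By Theorem~\ref{T:local}(a) and the map $\psi$, the form $q_B$ is isotropic at every real place of $k'$. It has dimension $5$, so it is isotropic by the Hasse--Minkowski theorem. The point constructed in part (a) has degree at most $45\cdot15=675$ over $k$.

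\textbf{Part (c).} In \eqref{E:node}, replace $z_1^2,z_2^2,z_3^2,w^2$ by $rz_1^2,sz_2^2,rsz_3^2,tw^2$, and divide by $t$. Then $d=t^{-3}$, so $q_B\simeq\langle1,r,s,rs,t\rangle$. This form is anisotropic over $\CC((r))((s))((t))$. In particular $B$ is not unirational, and $\Ob(B)$ is non-trivial.

The twist is given by a homomorphism from $\Gal(k(\sqrt r,\sqrt s,\sqrt t)/k)\simeq(\ZZ/2\ZZ)^3$ to $G$, so $\Ob(B)$ is inflated from $\HH^2((\ZZ/2\ZZ)^3,\mu_2)$. As $-1$ is a square, it is a combination of the quaternion classes $(r,s)$, $(r,t)$ and $(s,t)$. Every element of $\bigwedge^2\FF_2^3$ is decomposable, so $\Ob(B)$ is the class of a single quaternion algebra.
\end{proof}

\section{Computational considerations}\label{S:comp}

With $x=x_0+x_1\omega$ and $z=z_0+z_1\omega$, the quartic $B_{\delta/3}$ of Theorem~\ref{T:global} has the equation
\[\begin{split}
&(x_0^2-x_0x_1+x_1^2)^2+y^4+3(z_0^2-z_0z_1+z_1^2)^2+2y(z_0^3+3z_0^2z_1-6z_0z_1^2+z_1^3)\\
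&\quad+3(x_0^2-2x_0x_1)(z_0^2-2z_0z_1-2yz_1)\\
&\quad+3(2x_0x_1-x_1^2)(z_1^2-2z_0z_1+2yz_0-2yz_1)=0.
\end{split}\]
The proof of Proposition~\ref{P:empty} shows that it has no primitive solution modulo $8$.

By Theorem~\ref{T:local}, a Burkhardt quartic over $\QQ$ has smooth points everywhere locally if and only if it has a $\QQ_2$-point. The two exceptions have their nodes defined over fields of degree $24$ over $\QQ_2$. So local solubility is automatic whenever the image under $\rho$ of a decomposition group at $2$ has order different from $24$.

Over a proper finite extension $k$ of $\QQ_2$, Proposition~\ref{P:node} and the reduction in Section~\ref{S:proof_local} remain valid. They show that an insoluble twist over $k$ has no rational node, and has a pentahedron with Galois orbits of size $5$ or of sizes $2$ and $3$. We have not determined which twists of these two types are soluble.

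\end{document}
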